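\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}[1]{S^{\star}_{#1}}
\newcommand{\vopt}[1]{f^{\star}_{#1}}
\newcommand{\inc}[1]{\vec{S}_{#1}}

\title{Simple Proofs of the General Bounds\\ for Incremental Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Incremental maximization asks for an order of a ground set in which every prefix is nearly optimal for its cardinality. Bernstein, Disser, and Gro\ss{} showed that, for monotone, sub-additive, and accountable objectives, a competitive ratio of $1+\varphi\approx2.618$ can always be achieved, while $2.18$ cannot. We prove each half of this theorem by counting the elements of a single prefix. Our lower bound uses one explicit finite instance and applies directly to arbitrary orders. It also yields the best known lower bound of $2.246$, which was previously obtained through a continuous model and the complex roots of a characteristic polynomial.
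\end{abstract}

\section{Introduction}

A network that is built one link at a time should be useful long before it is finished. Bernstein, Disser, and Gro\ss~\cite{BDG} introduced \emph{incremental maximization} to quantify how much is lost when a single construction plan has to serve every budget. In this paper, we give a simpler proof of their main theorem.

An instance consists of a finite set $U$ and an objective $f\colon2^U\to\mathbb{R}_{\ge0}$. For $1\le k\le|U|$, let $\opt{k}$ be a set of $k$ elements with the largest value, and let $\vopt{k}:=f(\opt{k})$. An \emph{incremental solution} is an order $s_1,s_2,\dots$ of $U$, with prefixes $\inc{k}:=\{s_1,\dots,s_k\}$. It is \emph{$\rho$-competitive} if
\[
 \vopt{k}\le\rho f(\inc{k})\qquad\text{for all }k\in\{1,\dots,|U|\}.
\]
An algorithm is $\rho$-competitive if all its outputs are, and the infimum of these $\rho$ is its \emph{competitive ratio}. Running time is not restricted. We consider the following class of objectives.

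\begin{definition}[\cite{BDG}]
The function $f$, and the problem it defines, is \emph{incremental} if the following hold for all $S,T\subseteq U$:
\begin{enumerate}
\item (monotonicity): if $S\subseteq T$, then $f(S)\le f(T)$,
\item (sub-additivity): $f(S\cup T)\le f(S)+f(T)$,
\item (accountability): if $S\ne\emptyset$, then $f(S\setminus\{s\})\ge(1-1/|S|)f(S)$ for some $s\in S$.
\end{enumerate}
\end{definition}

\subparagraph*{Our Results.}

We give a self-contained proof of the following theorem, where $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:main}
There is a $(1+\varphi)$-competitive algorithm for all incremental problems. Every deterministic algorithm for this class has competitive ratio at least $2.246$, and in particular greater than $2.18$.
\end{theorem}

With the constant $2.18$, this is the main theorem of~\cite{BDG}. The constant $2.246$ is due to Disser, Klimm, Schewior, and Weckbecker~\cite{DKSW}. Our contribution lies in the proofs.

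For the upper bound, we observe that the algorithm of~\cite{BDG} spends a $1/(1+\varphi)$ fraction of every prefix on a single optimum solution of no larger cardinality. For the lower bound, we give an instance in closed form that forces every order to \emph{leap}, that is, to improve its value with elements that are too inefficient for the value reached so far. Counting the elements spent up to the first leap gives the bound.

\subparagraph*{Related Work.}

The algorithm, Lemma~\ref{lem:order}, and the \textsc{Region Choosing} problem used below come from Bernstein et al.~\cite{BDG}. They analyze the algorithm by two inductions, a case distinction, and a rounding argument. We replace these by one geometric series, as is customary for doubling algorithms. Their lower bound first brings solutions into a normal form and then follows a sequence of ratios as the number of regions tends to infinity. It ends with an inequality involving fractional powers on an interval, whose verification is left to the reader.

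The work closest to our lower bound is that of Disser et al.~\cite{DKSW}. They use the same normal form, pass to a continuous problem, and show that lower bounds transfer back to the discrete one. They then study a recurrence through the complex roots of its characteristic polynomial. The plan of letting values grow geometrically while densities fall fast enough to prevent skipping is modeled on their construction, and our inequality~\eqref{eq:prices} plays the role of their recurrence. We satisfy it by an explicit sequence and apply it directly to an arbitrary order of a finite set. This removes the normal form, the continuous problem, and the analysis of the recurrence.

For other classes of objectives, Disser and Weckbecker~\cite{DW} obtain a constant competitive ratio for monotone sub-additive functions, and Bienkowski et al.~\cite{BBBCDL} obtain $1.373$ for monotone submodular functions. The analysis of the greedy algorithm in~\cite{BDG} is a separate result that we do not revisit.

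\section{A $(1+\varphi)$-competitive algorithm}\label{sec:upper}

This section proves the first part of Theorem~\ref{thm:main}. Accountability enters through the following lemma.

\begin{lemma}\label{lem:order}
The set $\opt{k}$ can be ordered so that, for $1\le j\le k$, its first $j$ elements have value at least $j\vopt{k}/k$. In particular, $\vopt{j}/j\ge\vopt{k}/k$.
\end{lemma}

\begin{proof}
By accountability, every set $S$ with $|S|\ge2$ has an element whose removal does not decrease $f(S)/|S|$. Remove such elements from $\opt{k}$ one at a time, filling the order from the back.
\end{proof}

Let $q:=1+\varphi$, which satisfies $\frac1q+\frac1{q-1}=1$. Set $k_0:=1$ and $k_{i+1}:=\lceil qk_i\rceil$. The algorithm lists the \emph{blocks} $\opt{k_0},\opt{k_1},\dots$ for as long as $k_i\le|U|$, each in the order of Lemma~\ref{lem:order}, and appends the remaining elements of $U$. It outputs this list with repetitions deleted. Thus $\inc{k}$ contains the first $k$ entries of the list.

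\begin{theorem}\label{thm:upper}
The output of the algorithm is $q$-competitive.
\end{theorem}

\begin{proof}
Given $k$, choose $i$ with $k_i\le k<k_{i+1}$. Since $k$ is an integer, $k<qk_i$, so the block $\opt{k_i}$ has more than $k/q$ entries. The blocks before it have total length at most
\[
 k_i\Bigl(\frac1q+\frac1{q^2}+\cdots\Bigr)\le\frac{k}{q-1}=k-\frac kq.
\]
Hence $\inc{k}$ contains a prefix of $\opt{k_i}$ of length at least $k/q$. Monotonicity and Lemma~\ref{lem:order} give
\[
 f(\inc{k})\ge\frac kq\cdot\frac{\vopt{k_i}}{k_i}\ge\frac{\vopt{k}}q.\qedhere
\]
\end{proof}

\section{Lower bound for all deterministic algorithms}\label{sec:lower}

We turn to the second part of Theorem~\ref{thm:main}. In the \textsc{Region Choosing} problem, $U$ is partitioned into \emph{regions}, and all elements of a region have the same positive value. The objective $f(S)$ is the maximum, over all regions $R$, of the total value of $S\cap R$.\footnote{The routine proof of Observation~\ref{obs:region} is in the appendix.}

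\begin{observation}[\cite{BDG}]\label{obs:region}
Every objective of this form is incremental.
\end{observation}

Let $\rho:=2.246$ and $n:=20000$. We define \emph{prices} $0=p_0<p_1<\dots<p_n=p_{n+1}$ by
\[
 p_j:=\frac jn\,p_{j+1}\qquad\text{for }0\le j\le n,
\]
choosing the scale $p_{n+1}$ so that $p_1\ge\rho$ and all $\rho^jp_j$ are integers. In our instance, region $R_0$ consists of a single element $e$ of value $1$. For $1\le j\le n$, region $R_j$ consists of $\rho^jp_j$ elements of value $1/p_j$. In other words, $R_j$ offers a total value of $\rho^j$, at a price of $p_j$ elements per unit of value.

The only calculation we need is the following.

\begin{lemma}\label{lem:prices}
For $0\le j<n$, we have
\begin{equation}\label{eq:prices}
 p_{j+2}+p_j+\sum_{i=1}^{j-1}\rho^{i-1-j}p_i\ \ge\ \rho\,p_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y:=(j+1)/n\le1$ and $z:=y/\rho$, and put $p_i:=0$ for $i<0$. Then $p_{j+2}/p_{j+1}=1/y$. Since $t\mapsto t^m$ has slope at most $m$ on $[0,1]$, we also have
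\[
 \frac{p_{j+1-m}}{p_{j+1}}\ge\max\Bigl\{y-\frac mn,\,0\Bigr\}^m\ge y^m-\frac{m^2}n\qquad\text{for all }m\ge1.
\]
As $\sum_{m\ge1}m^22^{-m}=6$, the left-hand side of~\eqref{eq:prices} divided by $p_{j+1}$ is therefore at least
\[
 \frac1y+y-\frac1n+\sum_{m\ge2}\rho^{-m}\Bigl(y^m-\frac{m^2}n\Bigr)
 \ \ge\ \frac1y+y+\frac{z^2}{1-z}-\frac7n.
\]
We bound $z^2/(1-z)$ from below by a tangent:
\[
 \frac{z^2}{1-z}=1.3716z-0.2916+\frac{(1.54z-0.54)^2}{1-z}\ \ge\ 0.6106y-0.2916.
\]
Finally, $1/y+1.6106y\ge2\sqrt{1.6106}>2.538$, and $2.538-0.2916-7/n=2.24605>\rho$.
\end{proof}

The three terms on the left of~\eqref{eq:prices} will account for the region that takes the lead, the region that it overtakes, and the regions abandoned earlier.

\begin{theorem}\label{thm:lower}
Every incremental solution for this instance has $\vopt{k}\ge\rho f(\inc{k})$ for some $k$.
\end{theorem}

\begin{proof}
If $s_1\ne e$, take $k=1$. So assume $s_1=e$. The value of the solution then grows from $1$ to $\rho^n$. The \emph{level} of a value $x\ge1$ is the least integer $j\ge0$ with $x\le\rho^j$. An \emph{improvement} is a step, other than the first, that increases the value. The new value is then attained by the region of the added element, and we say that the improvement \emph{uses} this region. A \emph{leap} is an improvement that starts from a value of level $j<n$ and uses a region of price at least $p_{j+2}$.

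For $1\le i\le n$, consider the improvement that first lifts the value above $\rho^{i-1}$. It starts from level at most $i-1$ and uses one of $R_i,\dots,R_n$, as the other regions offer too little value. Hence it uses $R_i$ or is a leap. For $i=n$ it is always a leap, because $p_n=p_{n+1}$.

Let the first leap lead from $\inc{k}$ to $\inc{k+1}$, let $x:=f(\inc{k})$, and let $j<n$ be the level of $x$. Besides $e$, the set $\inc{k+1}$ contains:
\begin{enumerate}
\item At least $xp_{j+2}$ elements of the region used by the leap.
\item At least $xp_j$ elements of the region used by the improvement that reached the value $x$. The price of this region is at least $p_j$, since $x>\rho^{j-1}$. It is less than $p_{j+2}$, since that improvement started from level at most $j$ and was not a leap. (For $j=0$ we have $p_j=0$ and count nothing here.)
\item At least $\rho^{i-1}p_i$ elements of $R_i$ for each $1\le i<j$, since the value passed $\rho^{i-1}$ before the first leap.
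\end{enumerate}
These regions have different prices, so no element is counted twice. Using $x\le\rho^j$ and Lemma~\ref{lem:prices}, we get
\[
 k\ \ge\ xp_{j+2}+xp_j+\sum_{i=1}^{j-1}\rho^{i-1}p_i
 \ \ge\ x\Bigl(p_{j+2}+p_j+\sum_{i=1}^{j-1}\rho^{i-1-j}p_i\Bigr)
 \ \ge\ \rho x\,p_{j+1}.
\]
Spending a budget of $k$ elements on $R_{j+1}$ shows that $\vopt{k}\ge\min\{k/p_{j+1},\,\rho^{j+1}\}\ge\rho x$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:upper}, Observation~\ref{obs:region}, and Theorem~\ref{thm:lower}.

\section{Conclusion}

We have obtained both general bounds for incremental maximization by direct counting. The gap between $2.246$ and $1+\varphi$ remains open, and Disser et al.~\cite{DKSW} conjecture that the upper bound is tight. Our count charges a solution for only a $1/\rho$ fraction of each abandoned region. It would be interesting to find instances that force solutions to waste more.

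\appendix
\section{Omitted proof of Section~\ref{sec:lower}}

\begin{proof}[Proof of Observation~\ref{obs:region}]
A maximum of non-negative additive functions is monotone and sub-additive. For accountability, let $S\ne\emptyset$ and let $R$ be a region that attains $f(S)$. If $S\not\subseteq R$, removing an element of $S\setminus R$ loses nothing. If $S\subseteq R$, removing any element loses exactly $f(S)/|S|$.
\end{proof}

\end{document}
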